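\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sharp uniqueness criteria for steady states of aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which pressure laws $P$ the equation $\partial_t\rho=\Delta P(\rho)+\nabla\cdot(\rho\nabla W*\rho)$ has at most one steady state of each mass, whatever the attractive potential $W$. For $P(s)=s^m$, Delgadino, Yan and Yao proved uniqueness when $m\ge2$, under growth conditions on $W$, and found counterexamples when $1<m<2$. We settle the range $0<m\le1$, which they left open, by constructing smooth attractive potentials with infinitely many steady states of equal mass. We also remove the growth conditions from their uniqueness theorem. For general diffusions that are no faster than linear, we show that uniqueness forces $P(s)/s^2$ to be nondecreasing: otherwise the free energy has two different global minimizers for some analytic attractive potential. In one dimension this condition is also sufficient, and it implies that steady states are ordered by their mass. It is strictly weaker than the previously known sufficient condition.
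\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of steady states of given mass for the equation
\begin{equation}\label{eq}
\partial_t\rho=\Delta P(\rho)+\nabla\cdot(\rho\nabla(W*\rho)),\qquad x\in\R^n,\ t\ge0 .
\end{equation}
The pressure $P$ is increasing, the model case being $P(s)=s^m$ with $m>0$. The potential $W$ is radial and increases with the distance. Equations of this type describe chemotaxis, swarming and self-gravitating matter; see the survey \cite{CCY}.

A steady state balances local repulsion against nonlocal attraction. Since $W$ is seldom known precisely, it is useful to know which diffusions make this balance unique for \emph{every} attractive potential. We answer this question for all power laws in all dimensions, and for general slow or linear diffusions in one dimension.

\subsection{Previous results}
We recall the results closest to ours.

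\smallskip
\noindent$\bullet$ \emph{Free energy and existence.} Formally, \eqref{eq} is the Wasserstein gradient flow of
\[
\mathcal E[\rho]=\int\Phi(\rho)\,dx+\frac12\int\rho\,(W*\rho)\,dx,\qquad\text{where } s\Phi'(s)-\Phi(s)=P(s).
\]
For linear and fast diffusion, minimizers exist only if $W$ grows at infinity \cite{CDP}. For small $m$ they may contain a Dirac mass \cite{CDFL}.

\smallskip
\noindent$\bullet$ \emph{Radial symmetry.} Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} used continuous Steiner symmetrization to show that bounded steady states are radially decreasing about some point. Their potentials have bounded gradient at infinity. Stronger singularities at the origin are treated in \cite{CHMV}.

\smallskip
\noindent$\bullet$ \emph{Uniqueness.} Riesz potentials are studied in \cite{CCH,CGHMV}, and the case $m=2$ in \cite{BDF,Kaib}. The general result is due to Delgadino, Yan and Yao \cite[Theorem 1.1]{DYY}. They prove uniqueness for $m\ge2$ if $W$ is smooth away from the origin, is no more singular than a locally integrable Riesz potential, has bounded gradient at infinity, and satisfies a doubling condition. They remark that their proof covers smooth increasing $\Phi$ with $\Phi'''\ge0$, that is, with $P'(s)/s$ nondecreasing. The proof interpolates between the height functions of two densities. This interpolation has since been applied to other nonlocal energies \cite{DV}, and to stability and rates of convergence for $m\ge2$ \cite{Shu,Deng1,Deng2}. We know of no weaker condition on the diffusion that gives uniqueness for general attractive potentials.

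\smallskip
\noindent$\bullet$ \emph{Non-uniqueness.} Let $1<m<2$, and take a potential that is diffusion-dominated and no more singular than the Newtonian one. By \cite[Theorem 1.2]{DYY}, its tail can be changed so as to produce infinitely many steady states. The construction needs compactly supported states, and the range $0<m\le1$ is posed there as an open problem. For $m=1$ the singular, exactly scale-invariant potential $2n\log|x|$ has a family of steady states related by dilations \cite{CL}. We are not aware of an earlier example with $m\le1$ and a smooth attractive potential.

\subsection{Main results}
Our standing assumptions are the following. A potential satisfying (W) is called \emph{attractive}.

\smallskip
\noindent(W) $W\in C^1(\R^n\setminus\{0\})\cap L^1_{loc}(\R^n)$ is radial, and $W'(r)>0$ for $r>0$.

\noindent(P1) $P\in C([0,\infty))\cap C^1((0,\infty))$, $P(0)=0$, and $P'(s)>0$ for $s>0$.
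\smallskip

Steady states are introduced in Definition~\ref{def}. Since $W$ may grow arbitrarily fast, the uniqueness statement concerns states with \emph{finite force}. This integrability condition holds automatically in the setting of \cite{DYY}.

\begin{theorem}\label{thm1}
Assume \textup{(W)}, \textup{(P1)}, and one of the following:
\begin{enumerate}
\item[(a)] $n=1$ and $P(s)/s^2$ is nondecreasing;
\item[(b)] $n\ge1$ and $P'(s)/s$ is nondecreasing.
\end{enumerate}
Then, up to translation, \eqref{eq} has at most one steady state with finite force of each mass. In case \textup{(a)}, two such steady states centered at the origin satisfy $\rho_0\le\rho_1$ whenever $\int\rho_0\le\int\rho_1$.
\end{theorem}

\noindent\textbf{Remark.} Part (b) contains \cite[Theorem 1.1]{DYY}. The condition on $P$ in (a) is strictly weaker than the one in (b). It is weaker because $P(s)/s^2=\int_0^1 t\,\frac{P'(ts)}{ts}\,dt$. For $P(s)=s^5/(1+s^3)$, the function $\kappa=P/s^2$ increases from $0$ to $1$, while $P'/s=5\kappa-3\kappa^2$ is not monotone.

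\smallskip
The second result shows that the condition in (a) is necessary in every dimension. We assume that the diffusion is no faster than linear, in the following sense.

\smallskip
\noindent(P2) $P(s)\le C_0s$ for $s\le1$, and $\int_1^\infty P'(s)s^{-1}ds=\infty$.

\begin{theorem}\label{thm2}
Assume \textup{(P1)} and \textup{(P2)}, and that $P(s)/s^2$ fails to be nondecreasing. Let $n\ge1$ and $M>0$. Then there is an attractive potential
\[
W(x)=\alpha_1|x|^2-\alpha_2e^{-\alpha_3|x|^2},\qquad \alpha_1,\alpha_2,\alpha_3>0,
\]
for which $\mathcal E$ has two different radially decreasing global minimizers among densities of mass $M$ with finite second moment. Both are steady states with finite force.
\end{theorem}

The third result answers the open problem of \cite{DYY}. For $1<m<2$ it also removes the restrictions on the singularity of the potential.

\begin{theorem}\label{thm3}
Let $n\ge1$ and $P(s)=s^m$ with $0<m<2$. Let $\beta\ge1$ satisfy $\beta>2n(1-m)/m$. For every attractive $W_0$ and every $R_0>0$ there is an attractive $\widetilde W$, smooth if $W_0$ is smooth, with
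\begin{equation}\label{tail}
\widetilde W=W_0\ \text{ in }B_{R_0},\qquad \widetilde W'(r)\le Cr^{\beta-1}\ \text{ for }r\ge R_0,
\end{equation}
which has infinitely many radially decreasing steady states of mass one.

If $m\ge\frac12$, these states have finite force and finite energy. If $m<\frac12$ and $J\in\mathbb N$, one can instead choose $\widetilde W$ as in \eqref{tail} with at least $J$ such states of finite force and finite energy.
\end{theorem}

For $m>2n/(2n+1)$, and in particular for linear diffusion, we may take $\beta=1$. Then $\widetilde W$ has bounded gradient at infinity. The three theorems give two exact criteria.

\begin{corollary}\label{cor}
Say that $P$ has the uniqueness property in $\R^n$ if, for every attractive $W$, steady states with finite force are determined by their mass up to translation.
\begin{enumerate}
\item[(a)] For $n\ge1$ and $m>0$, the law $P(s)=s^m$ has this property if and only if $m\ge2$.
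\item[(b)] For $n=1$, a law satisfying \textup{(P1)} and \textup{(P2)} has this property if and only if $P(s)/s^2$ is nondecreasing.
\end{enumerate}
\end{corollary}

For general $P$ and $n\ge2$, a gap remains between Theorem~\ref{thm1}(b) and Theorem~\ref{thm2}, which we have not been able to close.

\smallskip
\noindent\textbf{Open problem.} Does Corollary~\ref{cor}(b) hold for $n\ge2$?

\subsection{Strategy of the proofs}
On the line, the pressure of a steady state at $x$ equals the total attraction between the mass to the left of $x$ and the mass to its right. This quantity is quadratic in $\rho$ and increases with $\rho$. We can therefore compare one steady state with the smallest multiple of another that lies above it, as in Krasnosel'skii's theory of concave operators \cite{Kra}. This proves Theorem~\ref{thm1}(a) without any convexity of the energy.

Part (b) rests on the convexity discovered in \cite{DYY}. We express it through an identity that involves only the two steady states. No interpolating curve is needed, and hence no regularity theory.

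For Theorem~\ref{thm2} we increase the strength of a short-range attraction. The maximum of the minimizer starts below a certain height $H$ and ends above it. We show that it never equals $H$, so it must jump.

For Theorem~\ref{thm3} with $m\le1$ we add to the potential a sequence of steep walls at widely separated distances. Steady states are now positive everywhere, so each of them feels every wall. We solve an obstacle problem by Schauder's theorem, and then show that the obstacle does not constrain the solution.

\subsection{Notation}
We write $B_r$ for the ball of radius $r$ centered at $0$, and $c_n=|B_1|$ with $c_0=1$. Radial functions are identified with their profiles, and ``radially decreasing'' is meant in the wide sense. We set
\[
\kappa(s)=\frac{P(s)}{s^2},\qquad e(s)=\int_1^s\kappa,\qquad \Phi(s)=s\,e(s),\qquad p(s)=\int_1^s\frac{P'(t)}t\,dt .
\]
Thus $\Phi'=e+s\kappa=p+P(1)$. Let $q:\R\to[0,\infty]$ be the inverse of $p$, extended by $0$ below the range of $p$ and by $\infty$ above it. It is continuous, and $(P\circ q)'=q$ where $q$ is finite.

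\section{Definition and properties of steady states}

\subsection{Definition and the radial potential}
For a potential $V$ and a density $\rho$ we use the normalized convolution
\[
\Psi^V_\rho(x)=\int\big(V(x-y)-V(y)\big)\rho(y)\,dy .
\]
We call it \emph{well defined} if it converges absolutely for every $x$. We omit $V$ when $V=W$.

\begin{definition}\label{def}
A steady state is a bounded continuous $\rho\ge0$ of finite positive mass such that $\Psi_\rho$ is well defined and $p(\rho)+\Psi_\rho$ is locally constant in $\{\rho>0\}$. It has finite force if $\int\rho\,\mathcal N_\rho\,dx<\infty$, where
\[
\mathcal N_\rho(x)=\int|\nabla W(y)|\,\big|\rho(x-y)-\rho(x)1_{B_1}(y)\big|\,dy .
\]
\end{definition}

This is the integrated form of $\nabla P(\rho)=-\rho\nabla W*\rho$. If $\nabla W$ is locally integrable, finite force just means $\iint|\nabla W(x-y)|\rho(x)\rho(y)\,dx\,dy<\infty$.

For $r,t,a>0$ put
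\begin{equation}\label{k}
d=\frac{r^2+t^2-a^2}2,\qquad k_a(r,t)=\begin{cases}c_{n-1}(r^2t^2-d^2)^{\frac{n-1}2}&\text{if }|r-t|<a<r+t,\\0&\text{otherwise.}\end{cases}
\end{equation}
The condition $|r-t|<a<r+t$ is equivalent to $d^2<r^2t^2$.

\begin{lemma}\label{radial}
Let $V$ satisfy \textup{(W)} with $V'\ge0$ in place of $V'>0$. Let $\rho\ge0$ be bounded, integrable and radially decreasing, with $\Psi^V_\rho$ well defined. Denote by $t(h)$ the radius of the ball $\{\rho>h\}$.
\begin{enumerate}
\item[(a)] We have $\Psi^V_\rho=\int_0^{\|\rho\|_\infty}\Psi^V_{t(h)}\,dh$, where
\begin{equation}\label{layer}
\Psi^V_t(r):=\Psi^V_{1_{B_t}}(r)=\int_0^r\tau^{1-n}\int_0^\infty k_a(\tau,t)V'(a)\,da\,d\tau .
\end{equation}
In particular $\Psi^V_\rho$ is nonnegative, nondecreasing and locally absolutely continuous in $r\geq 0$.
\item[(b)] If $V=\mathrm{const}-K$ with $0\le K\in L^1(\R^n)$, then $\Psi^V_\rho\le\|K\|_1\|\rho\|_\infty$.
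\item[(c)] The region $|y|<1$ gives a finite contribution to $\int\rho\,\mathcal N_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V(x-y)-V(y)=\int_0^\infty V'(a)\big(1_{B_a}(y)-1_{B_a}(x-y)\big)da$. The volume of $B_t\cap(x+B_a)$ is a Lipschitz function of $r=|x|$. Its derivative vanishes unless $|r-t|\le a\le r+t$. In that range it is minus the measure of the $(n-1)$-dimensional disc spanned by the intersection of the two spheres, or $-1$ if $n=1$. The disc has radius $(t^2-d^2/r^2)^{1/2}$, so the derivative is $-r^{1-n}k_a(r,t)$ almost everywhere. Fubini's theorem gives (a).

For (b), note that $\Psi^V_\rho\le K*\rho(0)$. For (c), observe that $\rho$ has bounded variation, so $\|\rho(\cdot-y)-\rho\|_1\le C|y|$. Moreover $\int_0^1a^nW'(a)\,da<\infty$, because $W$ is locally integrable.
\end{proof}

Under the hypotheses of \cite{DYY}, Lemma 3.2 of that paper shows that a steady state in their sense is continuous and radially decreasing about a point, that $W*\rho$ is locally bounded, and that $p(\rho)+W*\rho$ is constant on the support. It is thus a steady state in our sense. It has finite force by (c), since $W'$ is bounded at infinity there.

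\subsection{Radial symmetry}
The next proof is an infinitesimal version of the continuous Steiner symmetrization argument of \cite{CHVY}. In this form it needs no growth condition on $W$.

\begin{proposition}\label{sym}
A steady state with finite force is radially decreasing about some point.
\end{proposition}

\begin{proof}
Write $x=(x_1,x')$. A \emph{chord} is a connected component of $\{\rho>h\}\cap(\R\times\{x'\})$, labelled by $(x',h)$ with $h>0$. Define a measure $\nu$ on chords by $\int f\,d\nu=\iint\sum_If(I)\,dh\,dx'$. The layer cake formula says that $\int(\int_Ig\,dx_1)\,d\nu(I)=\int g\rho\,dx$. Hence almost every chord $I$ is bounded and has $\int_I\mathcal N_\rho<\infty$. Let $x^-,x^+$ be its endpoints and $z_I$ the first coordinate of its midpoint. Since $\rho(x^\pm)=h$ and $\rho\ge h$ on $I$,
\begin{equation}\label{ends}
\Psi_\rho(x^+)=\Psi_\rho(x^-).
\end{equation}

For $0<\epsilon<1$ let $W_\epsilon=\max\{W,W(\epsilon)\}$ and
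\[
\Gamma_\epsilon(I,J)=\int_I\int_J\partial_1W_\epsilon(x-y)\,dy_1\,dx_1,\qquad f_\epsilon(I)=\int\Gamma_\epsilon(I,J)\,d\nu(J)=\int_I\partial_1W_\epsilon*\rho\,dx_1 .
\]
The kernel $\Gamma_\epsilon$ is antisymmetric. It is $\nu\otimes\nu$-integrable because $|\nabla W_\epsilon|*\rho\le\mathcal N_\rho+C_\epsilon$. As $\partial_1W_\epsilon$ is odd, $|f_\epsilon(I)|\le\int_I\mathcal N_\rho$. By \eqref{ends} and $\|W_\epsilon-W\|_1\to0$, for almost every $I$,
\[
f_\epsilon(I)=\int\big(W_\epsilon(x^+-y)-W_\epsilon(x^--y)\big)\rho(y)\,dy\longrightarrow0\qquad\text{as }\epsilon\to0 .
\]
Dominated convergence now gives
\begin{equation}\label{arctan}
\iint(\arctan z_I-\arctan z_J)\,\Gamma_\epsilon(I,J)\,d\nu\,d\nu=2\int\arctan z_I\,f_\epsilon(I)\,d\nu\longrightarrow0 .
\end{equation}

Let $z=z_I-z_J$. Let $T$ be the convolution of the indicator functions of two centered intervals of lengths $|I|$ and $|J|$. Then
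\[
\Gamma_\epsilon(I,J)=\int_0^\infty\partial_1W_\epsilon(s,x'-y')\,\big[T(s-z)-T(s+z)\big]\,ds .
\]
If $z>0$, the bracket is nonnegative and has integral $\int_{-z}^zT>0$. The first factor is nonnegative and increases to a positive limit as $\epsilon\downarrow0$. So the integrand on the left of \eqref{arctan} is nonnegative, and increases to a positive limit wherever $z_I\ne z_J$. It follows that $z_I$ is almost everywhere equal to a constant $z_*$. By continuity, $\rho$ is symmetric about $\{x_1=z_*\}$ and nonincreasing in $|x_1-z_*|$.

The same holds in every direction. After a translation, the coordinate hyperplanes are hyperplanes of symmetry, so $\rho$ is even. If $\rho$ is symmetric about $\{x\cdot\omega=z\}$, it is then also symmetric about $\{x\cdot\omega=-z\}$. Since $\rho$ cannot be periodic, $z=0$. Hence $\rho$ is radially decreasing.
\end{proof}

\subsection{Compactness of the support}
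The following extends \cite[Lemma 3.2(d)]{DYY}. The Fourier argument at the end is used there and in \cite{BDF}.

\begin{proposition}\label{compact}
If $\kappa$ is nondecreasing, every radially decreasing steady state has compact support.
\end{proposition}

\begin{proof}
Here $\bar p(s):=p(s)-p(0^+)=s\kappa(s)+\int_0^s\kappa$ is finite, and $\bar p(s)/s$ decreases to $2\kappa(0^+)$ as $s\downarrow0$. Suppose that $\rho>0$ everywhere. Then $\Psi_\rho$ is bounded. If $W(\infty)=\infty$, every $\Psi_t(r)$ would tend to infinity with $r$, and so would $\Psi_\rho$. Thus $K=W(\infty)-W$ is finite and positive. Both $\rho$ and $K*\rho$ vanish at infinity, so $\bar p(\rho)=K*\rho$. Integrating this equation shows that $K\in L^1$.

For any ball $B$, symmetrization in $x$ and $y$ gives
\[
\int_B\frac{\bar p(\rho)}\rho\,dx\ge\int_B\int_BK(x-y)\frac{\rho(y)}{\rho(x)}\,dy\,dx\ge\int_B\int_BK(x-y)\,dy\,dx .
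\]
Divide by $|B|$, and send first the center and then the radius of $B$ to infinity. We get $2\kappa(0^+)\ge\|K\|_1$, and hence $K*\rho\ge\|K\|_1\rho$. Both sides have the same integral, so they are equal. But $|\widehat K(\xi)|<\|K\|_1$ for $\xi\ne0$. This forces $\rho=0$, a contradiction.
\end{proof}

\section{Uniqueness proof for general attractive potentials}

\subsection{A comparison principle in one dimension}
For $n=1$ and $f\ge0$ define
\[
\mathcal B[f](x)=\iint_{y<x<z}W'(z-y)f(y)f(z)\,dy\,dz .
\]
This is the classical interaction stress of Irving and Kirkwood \cite{IK}. It is finite when $f$ is bounded with compact support, and it commutes with translations.

\begin{lemma}\label{stress}
If $\rho$ is a radially decreasing steady state on $\R$, then $P(\rho)=\mathcal B[\rho]$.
\end{lemma}

\begin{proof}
By symmetry we may take $x\ge0$. Lemma~\ref{radial}(a) gives, for almost every $z>0$,
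\[
\Psi_\rho'(z)=\int_0^\infty W'(a)\big(\rho(z-a)-\rho(z+a)\big)\,da,
\]
with a nonnegative integrand. Where $\rho>0$ we have $P(\rho)'=-\rho\Psi_\rho'$. Therefore
\[
P(\rho(x))=\int_0^\infty W'(a)\int_x^\infty\rho(z)\big(\rho(z-a)-\rho(z+a)\big)\,dz\,da
=\int_0^\infty W'(a)\int_x^{x+a}\rho(z)\rho(z-a)\,dz\,da .
\]
The last integral is $\mathcal B[\rho](x)$.
\end{proof}

\begin{proposition}\label{compare}
Let $n=1$ and let $\kappa$ be nondecreasing. Let $\rho_0,\rho_1$ be radially decreasing steady states with $\{\rho_i>0\}=(-R_i,R_i)$ and $R_1\le R_0$. Then either $\rho_1\le\rho_0$, or $\rho_1=\Lambda\rho_0$ for some $\Lambda>1$.
\end{proposition}

\begin{proof}
The radii are finite by Proposition~\ref{compact}. The hypothesis on $\kappa$ says that
\begin{equation}\label{super}
P(\lambda s)\ge\lambda^2P(s)\qquad\text{for }\lambda\ge1,\ s\ge0 .
\end{equation}
Let $\Lambda=\sup_{[0,R_1)}\rho_1/\rho_0$. We may assume that $\Lambda\in(1,\infty]$.

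\emph{Case 1: the supremum is attained at some $x$.} By Lemma~\ref{stress} and \eqref{super},
\[
\mathcal B[\rho_1](x)=P(\Lambda\rho_0(x))\ge\Lambda^2P(\rho_0(x))=\mathcal B[\Lambda\rho_0](x).
\]
Since $\rho_1\le\Lambda\rho_0$ and $W'>0$, we get $\rho_1(y)\rho_1(z)=\Lambda^2\rho_0(y)\rho_0(z)$ for all $y<x<z$. Letting $y$ or $z$ tend to $x$ gives $\rho_1=\Lambda\rho_0$.

\emph{Case 2: the supremum is not attained.} We show that this cannot happen. Necessarily $R_0=R_1=:R$. The function $g=\rho_0-\rho_1/\Lambda$ is positive in $(-R,R)$, with the convention $1/\infty=0$. For small $\epsilon>0$ put
\[
u_\epsilon=\rho_0(\cdot-\epsilon),\qquad\Lambda_\epsilon=\max_{[0,R]}\frac{\rho_1}{u_\epsilon},\qquad v_\epsilon=\frac{\rho_1}{\Lambda_\epsilon},
\]
and let the maximum be attained at $x_\epsilon\in[0,R)$. Then $\liminf_{\epsilon\to0}\Lambda_\epsilon\ge\Lambda$. Also $x_\epsilon\to R$, since the supremum $\Lambda$ would be attained at any other limit point.

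We have $u_\epsilon\ge v_\epsilon$ on $[0,\infty)$, and both functions vanish on $(-\infty,-R]$. On $[-R,0]$ we have $u_\epsilon-v_\epsilon\ge g-o(1)$ uniformly. As $W'$ is continuous and positive on $[R/2,2R]$, for small $\epsilon$ we obtain
\[
\int_{-\infty}^{x_\epsilon}W'(z-y)(u_\epsilon-v_\epsilon)(y)\,dy\ge\int_{-R}^0W'(z-y)(u_\epsilon-v_\epsilon)(y)\,dy>0\qquad\text{for all }z\in(x_\epsilon,R).
\]
Multiply by $v_\epsilon(z)$, integrate over $z>x_\epsilon$, and use $u_\epsilon(z)\ge v_\epsilon(z)$. This gives $\mathcal B[u_\epsilon](x_\epsilon)>\mathcal B[v_\epsilon](x_\epsilon)$. On the other hand $\Lambda_\epsilon>1$ for small $\epsilon$, so
\[
\mathcal B[v_\epsilon](x_\epsilon)=\Lambda_\epsilon^{-2}P\big(\Lambda_\epsilon u_\epsilon(x_\epsilon)\big)\ge P\big(u_\epsilon(x_\epsilon)\big)=\mathcal B[u_\epsilon](x_\epsilon),
\]
a contradiction.
\end{proof}

\subsection{An identity for height functions in higher dimensions}
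The height function below was introduced in \cite[Section 2]{DYY}. The sign of the matrix \eqref{matrix} is the content of \cite[Proposition 4.5 and Lemma 4.6]{DYY}; we include a short derivation.

\begin{proposition}\label{higher}
Let $n\ge2$ and let $p'(s)=P'(s)/s$ be nondecreasing. Then two radially decreasing steady states $\rho_0,\rho_1$ of the same mass $M$ are equal.
\end{proposition}

\begin{proof}
For $0<s<M$ define $h_i(s)$ by $\int\min\{\rho_i,h_i(s)\}\,dx=s$, and write $\{\rho_i>h_i(s)\}=B_{r_i(s)}$. The function $h_i$ is the inverse of the concave function $h\mapsto\int_0^h|\{\rho_i>\tau\}|\,d\tau$. Thus $h_i(s)=\int_0^s\xi_i$, where $\xi_i=1/(c_nr_i^n)$. Changing variables and using stationarity,
\begin{align*}
\int_s^Mp'(h_i(\sigma))\,d\sigma&=\int_{B_{r_i(s)}}\big(p(\rho_i)-p(h_i(s))\big)\,dx
=\int_{B_{r_i(s)}}\big(\Psi_{\rho_i}(r_i(s))-\Psi_{\rho_i}\big)\,dx\\
&=c_n\int_0^{r_i(s)}\tau^n\Psi'_{\rho_i}(\tau)\,d\tau
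=c_n\int_0^\infty W'(a)\int_0^M\xi_i(\sigma)\,G_a\big(r_i(s),r_i(\sigma)\big)\,d\sigma\,da .
\end{align*}
The last step uses \eqref{layer}, with $G_a(r,t)=\int_0^r\tau k_a(\tau,t)\,d\tau$. Define a vector field on $(0,\infty)^2$ by
\[
Z_a(\xi,\eta)=\big(\eta\,G_a(r,t),\ \xi\,G_a(t,r)\big),\qquad r=(c_n\xi)^{-1/n},\quad t=(c_n\eta)^{-1/n},
\]
and let $\zeta_i=(\xi_i(s),\xi_i(\sigma))$. Multiply the identity above by $\xi_j(s)$, integrate, and symmetrize in $s,\sigma$. For $i,j\in\{0,1\}$ this gives
\[
\int_0^Mp'(h_i)h_j\,ds=\frac{c_n}2\int_0^M\!\!\int_0^M\!\!\int_0^\infty W'(a)\,Z_a(\zeta_i)\cdot\zeta_j\,da\,ds\,d\sigma .
\]
The integrands are nonnegative and the left side is finite. We may therefore combine the four identities:
\begin{equation}\label{mono}
0\le\int_0^M\big(p'(h_1)-p'(h_0)\big)(h_1-h_0)\,ds
=\frac{c_n}2\iiint W'(a)\big(Z_a(\zeta_1)-Z_a(\zeta_0)\big)\cdot(\zeta_1-\zeta_0).
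\end{equation}

Let $d$ be as in \eqref{k} and $w=d-t^2$. Then $r^2t^2-d^2=a^2t^2-w^2$ and $\partial_rw=r$, so
\[
G_a(r,t)=c_{n-1}(at)^n\int_{-\infty}^{w/(at)}(1-y^2)_+^{\frac{n-1}2}\,dy .
\]
Hence $G_a$ is $C^1$, with $\partial_rG_a=rk_a$ and $t\,\partial_tG_a=nG_a-d\,k_a$. Since $d$ and $k_a$ are symmetric in $r,t$,
\begin{equation}\label{matrix}
DZ_a(\xi,\eta)=-\frac{k_a(r,t)}n\begin{pmatrix}r^2\eta/\xi&-d\\-d&t^2\xi/\eta\end{pmatrix}.
\end{equation}
This is negative definite for $|r-t|<a<r+t$, and zero for all other $a$. Integrate along the segment from $\zeta_0$ to $\zeta_1$. Since $W'>0$, the integral in $a$ in \eqref{mono} is strictly negative whenever $\zeta_0\ne\zeta_1$. So $\xi_0=\xi_1$ almost everywhere. Then $h_0=h_1$ and $\rho_0=\rho_1$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm1}}}]
By Proposition~\ref{sym} it suffices to consider radially decreasing steady states. In case (a), any two of them are ordered by Proposition~\ref{compare}. Ordered continuous functions of equal mass coincide, and both claims follow. Case (b) follows from (a) if $n=1$, and from Proposition~\ref{higher} if $n\ge2$.
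\end{proof}

\section{Non-uniqueness of global minimizers}

In this section $P$ satisfies the assumptions of Theorem~\ref{thm2}. Replacing $\rho$ and $W$ by $\rho(\cdot/\tau)$ and $\tau^{-n}W(\cdot/\tau)$ multiplies both mass and energy by $\tau^n$, so we take $M=1$.

\subsection{A family of energies}
Let $\eta,\ell>0$ and $K(x)=(\pi\ell^2)^{-n/2}e^{-|x|^2/\ell^2}$. For $c\ge0$ put $W_c=\eta|x|^2-cK$. On probability densities with finite second moment define
\[
\mathcal F_c[\rho]=\int\big(\Phi(\rho)+\eta|x|^2\rho\big)\,dx-\frac c2\int\rho\,(K*\rho)\,dx .
\]
If $\bar x$ is the center of mass of $\rho$, then $\mathcal F_c=\mathcal E+\eta|\bar x|^2$ for the potential $W_c$. So the minimizers of $\mathcal F_c$ are the minimizers of $\mathcal E$ with $\bar x=0$.

\begin{lemma}\label{min}
\begin{enumerate}
\item[(a)] $\mathcal F_c$ has a minimizer. Every minimizer is a radially decreasing steady state with finite force.
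\item[(b)] Let $c^{(k)}\to c$ and let $\rho_k$ minimize $\mathcal F_{c^{(k)}}$. Then along a subsequence $\rho_k(0)\to\rho(0)$, where $\rho$ minimizes $\mathcal F_c$.
\item[(c)] If a minimizer has $\rho(0)\ge H>0$, then for all $r>0$,
\begin{equation}\label{press}
P(H)\le P(1/|B_r|)+H\big(c\rho(0)+\eta r^2\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi$ is strictly convex. By (P2) it is superlinear, and $e(s)\ge C_0\log s$ for $s\le1$. Also $q$ is finite, and $q(-\psi)\le Ce^{-\psi/C_0}$ for $\psi\ge0$. Minimizing in $s$ gives
\[
\Phi(s)+\tfrac\eta2|x|^2s\ge-P\big(q(-\tfrac\eta2|x|^2-P(1))\big),
\]
and the right side is integrable in $x$. Hence $\int|x|^2\rho$ and $\int|\Phi(\rho)|$ are bounded along minimizing sequences, which are therefore weakly precompact in $L^1$. The first term of $\mathcal F_c$ is weakly lower semicontinuous by Fatou's lemma and convexity. The second is continuous along weakly convergent sequences. So a minimizer $\rho$ exists.

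Let $\psi=\eta|x|^2-cK*\rho$. Compare $\rho$ with $(1-t)\rho+t\sigma$, use the convexity of $\Phi$, and let $t\downarrow0$. This shows that $\rho$ minimizes $\int(\Phi(\sigma)+\psi\sigma)$ among probability densities $\sigma$. By pointwise minimization, $\rho=q(\lambda-\psi)$, with $\lambda$ fixed by the mass. Thus $\rho$ is continuous and has Gaussian decay. Since $\psi-W_c*\rho$ is constant, $\rho$ is a steady state with finite force. Proposition~\ref{sym} completes the proof of (a).

In (b), $\mathcal F_{c^{(k)}}\to\mathcal F_c$ uniformly. So a subsequence of $\rho_k$ converges weakly to a minimizer $\rho$, and $K*\rho_k\to K*\rho$ pointwise and boundedly. The mass constraint keeps the constants $\lambda_k$ bounded. Along a further subsequence, $\rho_k$ therefore converges at every point to a continuous function, which must be $\rho$.

For (c), we have $\Psi_\rho(r)\le c\rho(0)+\eta r^2$ and $1/|B_r|\ge\rho(r)\ge q(p(H)-\Psi_\rho(r))$. It remains to use $(P\circ q)'\le H$ on $(-\infty,p(H)]$.
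\end{proof}

\subsection{A forbidden height}

\begin{lemma}\label{gap}
There are $H,\bar c,\eta,\ell>0$ such that the minimizers of $\mathcal F_c$ satisfy
\[
\textup{(i)}\ \rho(0)<H\ \text{ if }c=0;\qquad\textup{(ii)}\ \rho(0)>H\ \text{ if }c=\bar c;\qquad\textup{(iii)}\ \rho(0)\ne H\ \text{ if }0\le c\le\bar c .
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $\int_0^1\kappa=\infty$.} There are arbitrarily small $H$ with $P(H)\ge H^{3/2}$. For such an $H$ take $\bar c=H^{-1/4}$, $\eta=H^5$ and $r=H^{-2}$. If (i) or (iii) failed, \eqref{press} would give $H^{3/2}\le CH^2+H^{7/4}$. This is false for small $H$.

If $\rho\le H\le1$, then $\Phi(\rho)\ge C_0\rho\log\rho$, and Jensen's inequality gives
\[
\mathcal F_{\bar c}[\rho]\ge-C_0\log\int e^{-\eta|x|^2/C_0}dx-\frac{\bar cH}2\ge-C(1+|\log H|),
\]
with $C$ independent of $\ell$ and $H$. For the indicator function of the centered ball of volume one, the limit of $\mathcal F_{\bar c}$ as $\ell\to0$ is at most $C-\frac12H^{-1/4}$. So (ii) holds if we take first $H$ and then $\ell$ small.

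\emph{Case 2: $\int_0^1\kappa<\infty$.} Now $e$ is continuous on $[0,\infty)$, and it is not convex because $e'=\kappa$. Choose $0<s_1<H<s_2$ and $\delta>0$ such that $e(H)$ lies at least $2\delta$ above the chord of $e$ over $[s_1,s_2]$. Put $e_c(s)=e(s)-cs/2$ and $e_c^*=\min_{[0,s_2]}e_c$. Then
\begin{equation}\label{bump}
e_c(H)\ge e_c^*+2\delta\qquad\text{for every }c .
\end{equation}
Fix $\bar c$ so large that $\min_{[0,H]}e_{\bar c}\ge e_{\bar c}(s_2)+\delta$. For bounded $\rho\ge0$ of any finite mass and finite second moment, let
\[
X_c[\rho]=\int\rho\,\big(e_c(\rho)-e_c^*\big)\,dx+\frac c4\iint K(x-y)\big(\rho(x)-\rho(y)\big)^2dx\,dy+\eta\int|x|^2\rho\,dx .
\]
On probability densities $X_c=\mathcal F_c-e_c^*$. All three terms are nonnegative if $\rho\le s_2$.

By equicontinuity there is a finite set $S\subset(0,s_2]$ with $\min_Se_c\le e_c^*+\delta/8$ for all $c\in[0,\bar c]$. Test $X_c$ with $s1_B$, where $s\in S$ and $B$ is the centered ball of volume $1/s$. The last two terms tend to zero as $\ell,\eta\to0$. So for small $\ell$ and $\eta$, every minimizer satisfies
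\begin{equation}\label{small}
X_c[\rho]\le\delta/4\qquad(0\le c\le\bar c).
\end{equation}
This gives (ii), since $X_{\bar c}\ge\delta$ on probability densities bounded by $H$. Statement (i) follows from \eqref{press} if we fix a large $r$ and then decrease $\eta$.

To prove (iii), suppose that a minimizer has $\rho(0)=H$. Let $s_*$ minimize $g(s)=s\,(e_c(s)-e_c^*-\delta)$ on $[0,H]$. By \eqref{bump}, $g(H)>0=g(0)$, so $s_*<H$. Hence $\tilde\rho=\min\{\rho,s_*\}$ has mass $\theta<1$. We have $g(\tilde\rho)\le g(\rho)$, and truncation does not increase the last two terms of $X_c$. Therefore
\[
0\le X_c[\tilde\rho]\le X_c[\rho]-\delta(1-\theta).
\]
In particular $\theta>0$, by \eqref{small}. The dilation $\tilde\rho(\theta^{1/n}x)$ has mass one. It multiplies the three terms of $X_c$ by at most $\theta^{-1}$, $\theta^{-2}$ and $\theta^{-1-2/n}$ respectively; for the second we use that $K$ is radially decreasing. By minimality, $\theta^3X_c[\rho]\le X_c[\tilde\rho]$. Thus
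\[
\delta(1-\theta)\le(1-\theta^3)X_c[\rho]\le\tfrac34\delta(1-\theta),
\]
which is absurd.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm2}}}]
Consider the set of $c\in[0,\bar c]$ for which some minimizer has $\rho(0)\le H$, and the set for which some minimizer has $\rho(0)\ge H$. By Lemmas~\ref{min} and~\ref{gap}, these sets are closed and nonempty, and they cover $[0,\bar c]$. So they share a point $c$, which is positive by (i). By (iii), the two corresponding minimizers have different maxima.
\end{proof}

\section{Non-uniqueness of steady states for $0<m<2$}

In this section $P(s)=s^m$, so that $p(H)-p(H/2)=a_mH^{m-1}$ for a constant $a_m>0$.

\subsection{An obstacle problem}

\begin{lemma}\label{obstacle}
Let $W$ be attractive. Let $b\ge0$ be bounded and radially decreasing, with $1<\int b<\infty$ and $\Psi_b$ well defined. Then there are a radially decreasing probability density $\rho$ and $\lambda\in\R$ such that
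\[
\rho=\min\{b,u\},\qquad u=q(\lambda-\Psi_\rho).
\]
If $u\le b$, then $\rho$ is a steady state. If $b=H$ on $B_r$, where $H|B_r|=2$, and if $\Psi_\rho(r)<a_mH^{m-1}$, then $\lambda<p(H)$ and $u<H$.
\end{lemma}

\begin{proof}
The radially decreasing probability densities below $b$ form a nonempty convex set $\mathcal C$. It is compact in $L^1$ by Helly's theorem. For $\rho\in\mathcal C$, the function $\min\{b,q(\lambda-\Psi_\rho)\}$ is radially decreasing by Lemma~\ref{radial}(a). As $\lambda$ runs through $\R$, it increases continuously from $0$ to $b$. So exactly one of these functions has mass one; call it $T\rho$.

If $\rho_k\to\rho$ in $\mathcal C$, then $\Psi_{\rho_k}\to\Psi_\rho$ pointwise by dominated convergence. The corresponding $\lambda_k$ are bounded, since otherwise the masses would tend to $0$ or to $\int b$ along a subsequence. Any limit point of $\lambda_k$ gives mass one for $\rho$. Hence $T\rho_k\to T\rho$, and Schauder's theorem provides a fixed point.

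If $u\le b$, then $\rho=u$ is continuous and satisfies Definition~\ref{def}. In the last situation, $\lambda\ge p(H)$ would give $\rho>H/2$ on $B_r$, and the mass would exceed one.
\end{proof}

\subsection{Modifying the tail for $0<m\le1$}
Let $\gamma=1/(1-m)$ if $m<1$, and $\gamma=2n+2$ if $m=1$. In both cases
\begin{equation}\label{gamma}
\beta(\gamma-1)>2n,\qquad q(-\psi)\le C_1(1+\psi)^{-\gamma}\quad\text{for }\psi\ge0 .
\end{equation}
Fix a real number $N\ge2$ such that
\begin{equation}\label{N}
\frac{\beta+n}{2-m}<nN<\beta\gamma,\qquad\text{and}\quad nN<\beta(\gamma-1)\ \text{ if }m\ge\tfrac12 .
\end{equation}
To see that this is possible, note that both upper bounds exceed $2n$. They also exceed the lower bound. This is clear for $m=1$. For $m<1$ we have $(2-m)\beta\gamma=\beta+\beta\gamma>\beta+n$. For $\frac12\le m<1$ we have $\gamma\ge2$, so $(2-m)\beta(\gamma-1)\ge\beta(\gamma+1)/2>\beta+n$.

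Next fix an integer $Q$ so large that $\theta=1-\beta/Q$ satisfies
\begin{equation}\label{theta}
\beta+n<nN\theta(2-m).
\end{equation}
Let $L_1=R_0+2$, and for each $i$ choose $L_{i+1}\in\{L_i^2,L_i^N\}$. Unless indicated otherwise, constants below do not depend on these choices or on the indices.

Take an attractive $W_*$, smooth if $W_0$ is, with $W_*=W_0$ in $B_{R_0}$ and $W_*'(r)=e^{-r}$ for $r\ge R_0+1$. Take a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,4]$ and $\chi=1$ on $[5,\infty)$. Define
\[
\widetilde W=W_*+\sum_{i\ge1}V_i,\qquad V_i(x)=L_i^\beta\,\chi(|x|/L_i)^Q .
\]
This potential is attractive and satisfies \eqref{tail}. The function $V_i^{1/Q}$ has Lipschitz constant $CL_i^{-\theta}$. Hence, for $|x|\le L_i^\theta$,
\begin{equation}\label{wall}
|V_i(x-y)-V_i(y)|+|\nabla V_i(x-y)|\le C\big(1+V_i(y)\big)1_{\{3L_i\le|y|\le6L_i\}} .
\end{equation}

\subsection{Heuristics}
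This paragraph is not used in the proof. We look for a state confined by the $j$th wall, with density of order $L_j^{-n}$. The earlier walls then act as an integrable kernel of size $L_{j-1}^{\beta+n}$. Diffusion dominates this kernel if $L_{j-1}^{\beta+n}\ll L_j^{n(2-m)}$. The mass that leaks through the $i$th wall and spreads up to the next one is about $L_i^{-\beta\gamma}L_{i+1}^n$, and it must be small. These two requirements are the first condition in \eqref{N}.

The leaked mass could still compress the center by pulling on it across a later, much higher wall. It does not, because that wall acts on pairs of points and so confines the leaked mass to about half its radius. This is Step 4 below.

\subsection{Construction of the steady states}

\begin{proposition}\label{state}
Let $0<m\le1$. There is $j_0$ such that the following holds whenever $j\ge j_0$ and $L_j=L_{j-1}^N$. The potential $\widetilde W$ has a radially decreasing steady state $\rho$ of mass one with
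\begin{equation}\label{height}
\frac1{2|B_{3L_j}|}\le\rho(0)\le\frac2{|B_{L_j^\theta}|}.
\end{equation}
It has finite force and finite energy if $\sum_iL_i^{-\beta(\gamma-1)}L_{i+1}^n<\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The obstacle.} Let $D\ge1$ be a large constant, fixed in Steps 3 and 4 independently of $j$. We take $j$ large depending on $D$. Put
\[
r=L_j^\theta,\qquad H=\frac2{|B_r|}\le1,\qquad\delta_i=L_i^{-(\beta+n)\gamma/(\gamma+1)} .
\]
By \eqref{gamma},
\[
L_i^n\delta_i\le L_i^n\delta_i^{1-1/\gamma}=L_i^{-\mu},\qquad\mu:=\frac{\beta(\gamma-1)-2n}{\gamma+1}>0 .
\]
Let $b$ be the largest function that satisfies, for all $i\ge j$,
\begin{equation}\label{b}
b\le H,\qquad b\le D(1+V_i)^{-\gamma},\qquad b\le D\delta_i\ \text{ on }\{|x|\ge3L_i\}.
\end{equation}
It is radially decreasing and equals $H$ on $B_{3L_j}$, so $\int b>1$. Split the exterior of this ball into the shells $3L_i\le|x|\le6L_i$ and $6L_i\le|x|\le3L_{i+1}$. By \eqref{N}, for large $j$,
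\begin{equation}\label{mass}
D\delta_j|B_{3L_j}|+\int_{|x|\ge3L_j}b\,dx\le CD\sum_{i\ge j}\big(L_i^{-\mu}+L_i^{nN-\beta\gamma}\big)\le\frac12 .
\end{equation}
The last two bounds in \eqref{b} give $(1+V_i)b\le D\delta_i^{1-1/\gamma}$ outside $B_{3L_i}$. So \eqref{wall} yields
\begin{equation}\label{pull}
\int\big(|V_i(x-y)-V_i(y)|+|\nabla V_i(x-y)|\big)\,b(y)\,dy\le CDL_i^{-\mu}\qquad\text{for }i\ge j,\ |x|\le L_i^\theta .
\end{equation}
For fixed $x$ this applies to all but finitely many $i$, and each $V_i$ is bounded. Thus $\Psi_b$ is well defined for the potential $\widetilde W$. Let $\rho,\lambda,u$ be given by Lemma~\ref{obstacle}, and write $\Psi=\Psi_\rho$. We show that $u$ satisfies the three bounds in \eqref{b}.

\smallskip
\textbf{Step 2. The first bound.} We have $W_*+\sum_{i<j}V_i=\mathrm{const}-K$, where $K\ge0$ and $\|K\|_1\le CL_{j-1}^{\beta+n}$. By Lemma~\ref{radial}(b), \eqref{pull} and $H^{1-m}\le1$,
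\[
H^{1-m}\Psi(r)\le CL_j^{(\beta+n)/N-n\theta(2-m)}+CD\sum_{i\ge j}L_i^{-\mu}.
\]
By \eqref{theta} this is less than $a_m$ for large $j$. Lemma~\ref{obstacle} gives $u<H$ and $\lambda<p(H)\le0$. Hence
\begin{equation}\label{u}
u\le C_1(1+\Psi)^{-\gamma}.
\end{equation}

\smallskip
\textbf{Step 3. The second bound.} By \eqref{mass}, the layers $\{\rho>h\}$ with $h>D\delta_j$ carry mass at least $\frac12$. They are balls $B_t$ with $t\le3L_j$, on which $V_i$ vanishes for $i\ge j$. Since $|x-y|\ge|x|$ for half of the points $y\in B_t$, we get $\Psi^{V_i}_t(x)\ge\frac12|B_t|V_i(x)$. All other layers and all other parts of $\widetilde W$ contribute nonnegative terms, by Lemma~\ref{radial}(a). Therefore
\begin{equation}\label{lower}
\Psi\ge\frac14\sum_{i\ge j}V_i .
\end{equation}
Together with \eqref{u}, this gives $u\le D(1+V_i)^{-\gamma}$, provided $D\ge4^\gamma C_1$.

\smallskip
\textbf{Step 4. The third bound.} We have $k_a(\tau,t)>0$ for $2<\tau<3$, $4<a<5$ and $3\le t\le6$. By \eqref{layer}, scaling, and continuity in $t$, there is $c_*>0$ such that
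\[
\Psi^{V_i}_t(3L_i)\ge2c_*L_i^{\beta+n}\qquad\text{for }3L_i\le t\le6L_i .
\]
As $u$ is radially decreasing, it suffices to prove $u(3L_i)<D\delta_i$ for all $i\ge j$. Suppose that this fails, and take the first such $i$. At radius $3L_i$ the function $u$ satisfies every other bound in \eqref{b}, so $\rho(3L_i)=D\delta_i$. On the other hand, $\beta\gamma>n$ gives
\[
\rho(6L_i)\le DL_i^{-\beta\gamma}\le D\delta_i/2
\]
for large $j$. So the layers with $D\delta_i/2<h<D\delta_i$ have radii in $[3L_i,6L_i]$. It follows that
\[
\Psi(3L_i)\ge c_*D\delta_iL_i^{\beta+n}=c_*D\delta_i^{-1/\gamma}.
\]
Now \eqref{u} gives $u(3L_i)\le C_1(c_*D)^{-\gamma}\delta_i$. This is a contradiction if $D^{1+\gamma}>C_1c_*^{-\gamma}$.

Hence $u\le b$, and $\rho$ is a steady state. It satisfies \eqref{height}, because $\rho\le H$ and at least half of its mass lies in $B_{3L_j}$.

\smallskip
\textbf{Step 5. Force and energy.} Under the summability condition, the splitting used for \eqref{mass} gives $\int b^{1-1/\gamma}<\infty$. Both $|\Phi(\rho)|$ and, by \eqref{u}, $\rho\Psi$ are at most $C\rho^{1-1/\gamma}$. They are therefore integrable. Let $V=\sum_{i\ge1}V_i$. Then $\Psi^V_\rho\le\Psi$, and $V\le4\Psi+C_j$ by \eqref{lower}. So
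\[
\iint V(x-y)\rho(x)\rho(y)\,dx\,dy=\int\rho\,\Psi^V_\rho\,dx+\int\rho V\,dx<\infty .
\]
Outside $B_1$ we have $|\widetilde W|+|\nabla\widetilde W|\le C(1+V)$, by \eqref{wall} with $x=0$. The region $B_1$ is handled by the local integrability of $\widetilde W$ and by Lemma~\ref{radial}(c).
\end{proof}

\noindent\textbf{Remark.} If $W_0$ is smooth, \eqref{pull} shows that $\nabla\widetilde W*\rho$ converges absolutely and locally uniformly. So all these states are positive $C^1$ solutions of $\nabla\rho^m=-\rho\,\nabla\widetilde W*\rho$, whether or not the summability condition holds.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm3}}}]
\emph{The case $0<m\le1$.} Take $L_{i+1}=L_i^N$ for every $i$. Proposition~\ref{state} gives steady states whose maxima tend to zero, so there are infinitely many. If $m\ge\frac12$, the summability condition holds by \eqref{N}.

Given $J$, select $J$ indices $j\ge j_0$ for which the intervals in \eqref{height} are disjoint. Keep the sequence $L_i$ up to the last of these indices, and continue it with $L_{i+1}=L_i^2$. The summability condition then holds by \eqref{gamma}, and we obtain $J$ different steady states with finite force and finite energy.

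\smallskip
\emph{The case $1<m<2$.} We follow the inductive modification of the tail in \cite[Section 5]{DYY}, with Lemma~\ref{obstacle} in place of the evolution equation. Suppose that $W_l$ is attractive and has $l\ge0$ compactly supported, radially decreasing steady states of mass one. Take $R\ge R_0+l$ such that $B_R$ contains their supports. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $[0,2R]$ and $\zeta=0$ on $[3R,\infty)$. Define $W_{l+1}$ by
\[
W_{l+1}=W_l\ \text{ in }B_{2R},\qquad W_{l+1}'=\zeta W_l'+\epsilon(1-\zeta).
\]
The old steady states persist. We have $W_{l+1}=\mathrm{const}-K+\epsilon U$, where $0\le K\in L^1$ does not depend on $\epsilon$, and $U(r)=\int_0^r(1-\zeta)$.

Choose $H$ below the maxima of the old states, and so small that $\|K\|_1H<\frac12a_mH^{m-1}$. Define $r$ by $H|B_r|=2$, and choose $\epsilon\in(0,1)$ with $\epsilon r<\frac12a_mH^{m-1}$. Apply Lemma~\ref{obstacle} with $b=H1_{B_\Lambda}$ and $\Lambda>r$. Since $\Psi_\rho(r)\le\|K\|_1H+\epsilon r$, we get $u<H$.

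The density $\rho$ is radially decreasing and supported in $\overline{B_\Lambda}$. So $\int|y|\rho\le\frac n{n+1}\Lambda$, and $\int|x-y|\rho(y)\,dy\ge|x|$ by Jensen's inequality. As $|z|-3R\le U(z)\le|z|$,
\[
\Psi_\rho(\Lambda)\ge\epsilon\Big(\frac\Lambda{n+1}-3R\Big).
\]
For large $\Lambda$ this exceeds $p(H)-p(0^+)$, so $u=0$ outside $B_\Lambda$. Thus $u\le b$, and $\rho$ is a new compactly supported steady state.

On each ball the sequence $W_l$ is eventually constant. Its limit $\widetilde W$ is attractive, equals $W_0$ in $B_{R_0}$, and keeps all the steady states constructed. On $[R_0,\infty)$ its derivative is at most $\max\{1,\sup_{r\ge R_0}W_1'(r)\}<\infty$. The states have finite force and finite energy by Lemma~\ref{radial}(c) and the compactness of their supports.
\end{proof}

\end{document}
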